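\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corA}{Corollary A$'$}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Log}{Log}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Jb}{J_{\rm bd}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Critical exponents and boundaries of basins]{Critical exponents and the boundaries of attracting basins of entire maps of finite order}
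\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a periodic Fatou component of a hyperbolic transcendental entire map of finite order. Assume that the map has finite degree on some, but not all, components in the cycle of $U$. We show that the Hausdorff dimension of the set of escaping points in $\bd U$ is the critical exponent $\theta$ of an explicit series, and that $\bd U$ has dimension less than $2$ if and only if $\theta<2$. Every value $\theta\in[1,2]$ occurs, in every period greater than $1$, for maps with at most two singular values. This answers two questions of Bergweiler and Ding.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f$ be a transcendental entire map of finite order, and let $S(f)$ be the closure of the set of its critical and asymptotic values. We assume that $f$ is \emph{hyperbolic}, which means that
\[
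\PP=\overline{\bigcup_{n\ge0}f^n(S(f))}
\]
is a compact subset of the Fatou set. Let $U_0,\dots,U_p=U_0$ be the components of the immediate basin of an attracting cycle of period $p$, with $f(U_j)\subset U_{j+1}$. We study how the boundaries of the components of this basin meet the sets
\[
I(f)=\{z: f^n(z)\to\infty\},\qquad I(f,M)=\{z:\liminf_{n\to\infty}|f^n(z)|\ge M\}
\]
and the set $\Jb(f)$ of points of the Julia set $J(f)$ with bounded orbit.

For $f(z)=\lambda e^z$ and $p=1$, the escaping points in $\bd U_0$ form a set of Hausdorff dimension $2$, by McMullen's work \cite{McM}. Bara\'nski, Karpi\'nska and Zdunik \cite{BKZ} discovered that for exponential maps with $p>1$ one has instead
\begin{equation}\label{eq:BKZ}
\dim_H(\bd U_0\cap I(f))=1,\qquad 1<\dim_H\bd U_0<2.
\end{equation}
Their upper bound for $\dim_H\bd U_0$ relies on \cite{UZ}. The lower bound was extended by Bara\'nski, Karpi\'nska, Mart\'i-Pete, Pardo-Sim\'on and Zdunik \cite{BKMPZ} to a class that includes all the maps considered here.

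The equality in \eqref{eq:BKZ} was generalised by Bergweiler and Ding \cite{BD}. They assume that $p>1$, that $S(f)$ is finite and lies in a single component $U_j$, and that for some $\alpha>0$
\begin{equation}\label{eq:R}
\left|\frac{zf'(z)}{f(z)}\right|\ge\alpha|\log f(z)|\quad\text{whenever $|f(z)|$ is large},
\end{equation}
where a branch of $\log f$ is fixed in each tract. This condition holds for $a\cos z+b$, and for $\int_0^zP(t)e^{Q(t)}dt+b$ with polynomials $P,Q$. They leave two questions open. Is $\dim_H\bd U_0<2$ under their hypotheses? Is \eqref{eq:R} essential? More recently, Bergweiler, Cui and Wang \cite{BCW} showed that \eqref{eq:R} implies $\dim_H(J(f)\setminus I(f))<2$ when the Fatou set is connected.

We answer both questions and determine the dimensions without assuming \eqref{eq:R}. Call the cycle \emph{mixed} if at least one of the maps $f:U_j\to U_{j+1}$ has finite degree and at least one has infinite degree. A mixed cycle has $p>1$. The cycle is mixed whenever $p>1$ and $S(f)$ lies in a single $U_j$, so the settings of \cite{BKZ} and \cite{BD} are included.

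Number a mixed cycle so that $f$ has finite degree on $U=U_0$. Take $w\in U$ outside a closed hyperbolic disc of $U$ containing $\PP\cap U$, and put
\[
A_n(t)=\sum_{z\in U,\ f^{np}(z)=w}\big((1+|z|)\,|(f^{np})'(z)|\big)^{-t},
\]
\[
\theta=\inf\{t>0:A_1(t)<\infty\},\qquad
\delta=\inf\Big\{t>0:\sum_{n\ge1}A_n(t)<\infty\Big\}.
\]
By Koebe's distortion theorem, these exponents do not depend on $w$.

\begin{thmA}
Let $f$ be a hyperbolic transcendental entire map of finite order, and let $W$ be any component of the basin of a mixed cycle. Then
\[
\dim_H(\bd W\cap I(f))=\lim_{M\to\infty}\dim_H(\bd W\cap I(f,M))=\theta\ge1
\]
and
\[
\dim_H(\bd W\cap\Jb(f))=\dim_H(\bd W\setminus I(f))=\dim_H\bd W=\delta>1.
\]
The set $\bd W$ has zero area, and $\delta<2$ if and only if $\theta<2$.
\end{thmA}

Let $\Theta(f)$ be the exponent of convergence of $\sum_{f(z)=v}((1+|z|)|f'(z)|)^{-t}$, where $|v|$ is large. It was studied by Mayer and Urba\'nski \cite{MU}. The following corollary answers the first question.

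\begin{corA}
In Theorem~A we have $\theta\le\Theta(f)$. If $f$ satisfies \eqref{eq:R}, then
\[
\dim_H(\bd W\cap I(f))=1,\qquad 1<\dim_H\bd W<2.
\]
\end{corA}

The second question also has a positive answer. Without \eqref{eq:R}, the dimension of the escaping part of the boundary can be any number allowed by Theorem~A.

\begin{thmB}
For every integer $p>1$ and every $d\in[1,2]$ there is a transcendental entire map $f$ of finite order with the following properties. It has at most two singular values, they lie in a single component $U$ of the immediate basin of an attracting cycle of period $p$, and
\[
\dim_H(\bd U\cap I(f))=d.
\]
For $d=2$ we also have $\dim_H(\bd U\cap\Jb(f))=2$.
\end{thmB}

\begin{rem*}
If $f$ has finite degree on every $U_j$, then these components are bounded \cite{BFR}, and their boundaries contain no escaping points. If $f$ has infinite degree on every $U_j$, then Corollary~A$'$ can fail, as shown by $\lambda e^z$ with $p=1$ and by \cite[Example~1.2]{BD} with $p=2$. We do not determine the dimensions in that case.
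\end{rem*}

The idea that a restricted itinerary produces extra contraction comes from \cite{BKZ}, and its combination with the geometry of tracts of finite order comes from \cite{BD}. Our main additional observation is Lemma~\ref{lem:words}(i): the distortion caused by the unboundedness of $U$ is smaller than any power of the derivative. As a result, the inverse branches of $f^p$ on $U$ behave like an infinite conformal iterated function system on a compact set. The equality $\dim_H\bd W=\delta$ is a version of Bowen's formula; compare \cite{BKZ2}.

The maps in Theorem~B are non-autonomous versions of Poincar\'e functions. The link between Poincar\'e functions and the dimension of polynomial Julia sets is due to Mayer and Urba\'nski \cite{MU} and to DeZotti and Rempe-Gillen \cite{DR}. We use Belyi polynomials to control singular values, as in \cite{DKM}. The first hyperbolic map of finite order with $\dim_H\Jb(f)=2$ was constructed by Rempe-Gillen \cite{R2}, by a different method.

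Section~\ref{sec:comb} sets up a symbolic description of $\bd U$ and the distortion estimates. Escaping points are treated in Section~\ref{sec:esc} and non-escaping points in Section~\ref{sec:nonesc}. Section~\ref{sec:ex} constructs the examples, and Section~\ref{sec:concl} assembles the proofs of the main results.

\section{Combinatorics and geometry of mixed cycles}\label{sec:comb}

In Sections~\ref{sec:comb}--\ref{sec:nonesc} the cycle is mixed, $f$ has finite degree on $U=U_0$, and $g=f^p$. After a translation, the attracting periodic point in $U$ is $0$. Note that $0\in\PP$. In the dynamical plane, distances, diameters and areas are measured in the cylindrical metric $|dz|/|z|$. We write
\[
\|h'(z)\|=\left|\frac{zh'(z)}{h(z)}\right|,\qquad L(z)=2+\ln^+|z|.
\]
The positive constants $c,C$ may change from line to line. They do not depend on the points, inverse branches or iterates under consideration.

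All Fatou components of $f$ are simply connected \cite{EL}, and only finitely many meet $\PP$. In each component $W$ meeting $\PP$, choose an open hyperbolic disc $D_W\supset\PP\cap W$. We choose the discs successively along the orbits of the non-periodic components. In the periodic components we then use discs of a common large radius, centred at the periodic points. In this way $K=\bigcup_W\overline{D_W}$ satisfies $f(K)\subset K$. For $D=D_U$, the Schwarz lemma gives $g(\overline D)\subset D$.

The first lemma is standard; compare \cite[Section~4]{BKMPZ}.

\begin{lem}\label{lem:deg}
Let $W,W'$ be Fatou components with $f^n(W)\subset W'$ and $W'\cap\PP\ne\emptyset$. Then $Y=W\cap f^{-n}(\overline{D_{W'}})$ is connected. If $f^n$ has finite degree on $W$, then $Y$ is compact. Otherwise $\bd Y$ contains a simple curve tending to $\infty$.
\end{lem}

\begin{proof}
The radial deformation retraction of $W'$ onto $\overline{D_{W'}}$ moves points only in a region over which $f^n$ is a covering. It therefore lifts to a deformation retraction of $W$ onto $Y$, and $Y$ is connected.

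The set $Y$ is closed in $\C$, and each component of $\bd Y$ is an analytic curve covering $\bd D_{W'}$. If one of them is a Jordan curve, then its interior lies in $W$ and is mapped properly onto $D_{W'}$. In this case $Y$ is the closure of that interior and the degree is finite. Otherwise every component tends to $\infty$ and covers $\bd D_{W'}$ infinitely many times.
\end{proof}

\begin{rem*}
For any cycle with $p>1$ and $S(f)\subset U_0$, the same argument applies to a retraction of $\C$ onto $\overline D$. It shows that $f^{-1}(U_0)=U_{p-1}$. The other maps $U_j\to U_{j+1}$ are coverings of simply connected domains, hence conformal. So such a cycle is mixed, as claimed in the introduction.
\end{rem*}

Since $g$ has infinite degree on $U$, Lemma~\ref{lem:deg} gives a simple curve $\sigma\subset U$ from $0$ to $\infty$ with $g(\sigma)\subset\overline D$. We may assume that $\sigma\cap\overline D$ is a radius of $D$.

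For a hyperbolic map of finite order, every point of $J(f)$ can be joined to $\infty$ by a curve in $J(f)$. For maps with connected Fatou set this is proved in \cite{Ba,RRRS}, and the general case follows from the semiconjugacy in \cite{R1}; see also \cite{MB}. For each $W\ne U$ meeting $\PP$, let $\sigma_W$ be a shortest Euclidean segment from $\overline{D_W}$ to $\bd W$, followed by such a curve. Put
\[
\Xi=K\cup\sigma\cup\bigcup_{W\ne U}\sigma_W,\qquad U_j^*=U_j\setminus\Xi,\qquad U^*=U_0^*.
\]
Each $U_j^*$ is a slit annulus, hence a simply connected domain. Let $\Omega_j$ be the component of $\C\setminus\Xi$ containing it. This domain is simply connected and disjoint from $\PP$, so all branches of all $f^{-n}$ are defined on it. Fix points $v_j\in U_j^*$. We choose $v_0=w$ so close to $\bd D$ that $g(w)\in D$.

Let $R>e$ satisfy $K\subset\{|z|<R/e\}$, and let $\HH=\{\Re\zeta>\ln R-1\}$. For $n\ge1$, each branch of $f^{-n}\circ\exp$ continues to a univalent function on $\HH$ (see \cite{EL}). It omits $0$, because the orbit of $0$ lies in $\PP$. Hence it has the form $\exp\circ\Psi$, where $\Psi$ is univalent and its image contains no two points differing by $2\pi i$. The same holds for branches of $f^{-n}$ on Euclidean discs disjoint from $\PP$. In both cases the theorems of Koebe and Bieberbach give
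\begin{equation}\label{eq:koebe}
|\Psi'(\zeta)|\le\frac{4\pi}{\rho},\qquad\left|\frac{\Psi''(\zeta)}{\Psi'(\zeta)}\right|\le\frac4\rho,
\end{equation}
where $\rho$ is the Euclidean distance from $\zeta$ to the boundary of the domain of $\Psi$. In particular,
\begin{equation}\label{eq:exp}
\|(f^n)'(z)\|\ge c\,L(f^n(z))\qquad\text{if } n\ge1 \text{ and } f^n(z)\notin K.
\end{equation}

Fix a branch $\Log$ of the logarithm on $\C\setminus\sigma$, and let $\Pi$ be its image.

\begin{lem}\label{lem:strip}
For $r\ge1$, the set $\Pi\cap\{0\le\Re\zeta\le r\}$ lies in $\{|\zeta|\le Cr\}$ and can be covered by at most $Cr$ unit discs.
\end{lem}

\begin{proof}
Take one of the maps $\Psi$ on $\HH$ with $n=1$, and let $\Gamma=\Psi([\ln R,\infty))$. By \eqref{eq:koebe}, the arc $\Psi([\ln R,x])$ has length at most $C\ln x+C$. Since $\ln|f(e^{\Psi(x)})|=x$ and $f$ has finite order, $\ln x\le C\Re\Psi(x)+C$. Thus $\Gamma\cap\{\Re\zeta\le r\}$ lies in an initial arc of $\Gamma$ of length at most $Cr$.

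Call a set \emph{close to $\Gamma$} if its part in $\{\Re\zeta\ge0\}$ lies within a bounded distance of $\Gamma$. It suffices to show that $\Pi$ is close to $\Gamma$.

Let $\gamma$ be a simple curve from $0$ to $\infty$ whose lifts under $\exp$ are close to $\Gamma$. A component of $\exp^{-1}(\C\setminus\gamma)$ is bounded by two consecutive lifts. Each of its points is joined to one of these lifts by a vertical segment of length at most $2\pi$, so the component is close to $\Gamma$. Consequently, so are the lifts of every simple curve from $0$ to $\infty$ that is disjoint from $\gamma$ near $\infty$.

Choose $j\ne0$ such that $f$ has infinite degree on $U_j$. By Lemma~\ref{lem:deg} there is a simple curve $\gamma'\subset U_j$ tending to $\infty$ on which $f$ is bounded. Near $\infty$, it is disjoint both from $\exp\Gamma$ and from $\sigma$. Modify the initial parts of $\exp\Gamma$ and $\gamma'$ so that they start at $0$. Applying the previous paragraph successively to $\exp\Gamma$, $\gamma'$ and $\sigma$ shows that $\Pi$ is close to $\Gamma$.
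\end{proof}

\begin{lem}\label{lem:cells}
Each $\Omega_j$ is a finite union of domains, called cells, of two kinds. A cell of the first kind lies in a Euclidean disc whose concentric double is disjoint from $\PP$. A cell of the second kind lies in $\{|z|>R\}$.
\end{lem}

\begin{proof}
The set $\Xi\cup\{\infty\}$ is a locally connected continuum. By the theorems of Torhorst and Carath\'eodory (see \cite[Chapter~2]{Po}), a Riemann map $\varphi:\D\to\Omega_j$ extends to a continuous map of $\overline\D$ into the sphere. The extension omits $\PP$, which lies in the interior of $K$. Hence each point of $\overline\D$ is the centre of a small disc $N$ such that $\varphi(N\cap\D)$ is of one of the two kinds. Finitely many of these discs cover $\overline\D$.
\end{proof}

Cells are connected. So on a cell of the first kind, a branch $G$ of $f^{-n}$ on $\Omega_j$ is the restriction of a single branch on the doubled disc. On a cell of the second kind, $G=\exp\circ\Psi\circ\Log$ with a single map $\Psi$ on $\HH$.

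\begin{lem}\label{lem:dist}
There is $A>0$ such that for every branch $G$ of $f^{-n}$ on $\Omega_j$, $n\ge1$, and every $x\in\Omega_j$,
\begin{gather*}
L(x)^{-A}\le\frac{\|G'(x)\|}{\|G'(v_j)\|}\le L(x)^A,\\
\dist(G(x),G(v_j))\le\min\big\{A\ln L(x),\ L(x)^A\|G'(v_j)\|\big\}.
\end{gather*}
\end{lem}

\begin{proof}
Since $L\ge2$, constants can be absorbed into $A$. Fix one point in each cell. At these finitely many points the estimates follow from \eqref{eq:exp} and Koebe's theorem for the univalent function $\log G$ on $\Omega_j$. They extend to cells of the first kind by Koebe's theorem on the doubled discs.

Let $x$ lie in a cell of the second kind with chosen point $x_0$. Lemma~\ref{lem:strip} gives $|\Log x|\le CL(x)$. Therefore the segment from $\Log x_0$ to $\Log x$ has Euclidean length at most $CL(x)$, and the integral of $|d\zeta|/(\Re\zeta-\ln R+1)$ along it is at most $C\ln L(x)$. The estimates follow by integrating the inequalities \eqref{eq:koebe} along this segment.
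\end{proof}

The next lemma is where we use the finite degree of $f$ on $U$.

\begin{lem}\label{lem:cover}
We have $L(z)\le C\ln L(f(z))$ for $z\in U$. Moreover, $U^*$ is a union of bounded non-empty sets $E_i$, forming a locally finite family in $\C$, and there are numbers $r_i>0$ with the following properties, where $L_i=\sup_{E_i}L$.
\begin{enumerate}
\item[(a)] $\diam G(E_i)\le Cr_i\|G'(x)\|$ for all $x\in E_i$ and all branches $G$ of $f^{-n}$ on $\Omega_0$, $n\ge0$.
\item[(b)] $\sum_ir_i^tL_i^B<\infty$ for all $t>1$ and $B\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Only finitely many branches $\phi$ of $f^{-1}$ on $\Omega_1$ map $U_1^*$ into $U$. The union of the sets $\phi(U_1^*)$ is dense in $U\setminus f^{-1}(K)$, and $U\cap f^{-1}(K)$ is compact by Lemma~\ref{lem:deg}. The first assertion now follows from Lemma~\ref{lem:dist}.

By Lemma~\ref{lem:strip}, we can cover $\Pi\cap\{\Re\zeta\ge\ln R+1\}$ by closed unit discs $\Delta_k$ centred in this set, such that the real parts $\xi_k$ of their centres satisfy $\#\{k:\xi_k\le r\}\le Cr$. On a cell of the second kind of $\Omega_1$ we have $\phi=\exp\circ\Psi\circ\Log$, and only finitely many maps $\Psi$ arise in this way. The compact sets
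\[
F=\exp\Psi(\Delta_k)
\]
tend to $\infty$ as $k\to\infty$, because their images under $f$ do. Their union is therefore closed. By the density just noted and the first assertion, it contains $U$ outside a bounded set.

We keep only those $F$ which meet $U$ and have $k$ large. By \eqref{eq:koebe}, $\Psi(\Delta_k)$ has Euclidean diameter at most $C/\xi_k$. By the first assertion, $L\le C\ln\xi_k$ on $F$. Lemma~\ref{lem:strip} then shows that at most $C\ln\xi_k$ of the translates $\Psi(\Delta_k)+2\pi i\nu$, $\nu\in\Z$, meet $\Pi$.

Divide the points $x\in F\cap U^*$ according to the translate containing $\Log x$ and a cell of $\Omega_0$ containing $x$. This cell is of the second kind, since $k$ is large. Let the resulting pieces be sets $E_i$, with $r_i=1/\xi_k$. On each piece, every $G$ has the form $\exp\circ\tilde\Psi\circ\Log$ with $\tilde\Psi$ univalent on $\HH$, so (a) follows from Koebe's theorem.

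The remaining part of $U^*$ is bounded. We take it as one more piece, with $r_i=1$; here (a) follows from Lemma~\ref{lem:dist}. Finally,
\[
\sum_ir_i^tL_i^B\le C+C\sum_k\xi_k^{-t}(\ln\xi_k)^{B+1}<\infty\qquad\text{for } t>1.\qedhere
\]
\end{proof}

Let $G_s$, $s\in\N$, be the branches of $g^{-1}$ on $\Omega_0$ that map $U^*$ into $U$. Since $g(U\cap\Xi)\subset\overline D$, they map $U^*$ into itself. For a word $\omega=s_1\ldots s_n$ of length $|\omega|=n$, put
\[
G_\omega=G_{s_1}\circ\dots\circ G_{s_n},\qquad w_\omega=G_\omega(w),\qquad a(\omega)=\|G_\omega'(w)\|,\qquad b(\omega)=a(\omega)L(w_\omega)^A.
\]
The map $G_\omega$ extends from $U^*$ to a branch of $g^{-n}$ on $\Omega_0$. Every $z\in U$ with $g^n(z)\in U^*$ lies in $G_\omega(U^*)$ for exactly one word of length $n$. Hence $\theta$ and $\delta$ are the exponents of convergence of $\sum_sa(s)^t$ and $\sum_\omega a(\omega)^t$, respectively.

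\begin{lem}\label{lem:words}
The following hold for all non-empty words $\omega,\tau$.
\begin{enumerate}
\item[(i)] $L(G_\omega(x))^A\le C_\eps\|G_\omega'(x)\|^{-\eps}$ for all $x\in U^*$ and $\eps>0$.
\item[(ii)] $a(\omega)a(\tau)L(w_\tau)^{-A}\le a(\omega\tau)\le a(\omega)b(\tau)$.
\item[(iii)] The discs with centres $w_\omega$ and radii $c\,a(\omega)$ are pairwise disjoint, and $\sum_\omega b(\omega)^2<\infty$.
\item[(iv)] $a(\omega)\le C\lambda^{|\omega|}$ for some $\lambda<1$.
\item[(v)] $\sum_sa(s)=\infty$.
\end{enumerate}
In particular, $1\le\theta\le\delta\le2$.
\end{lem}

\begin{proof}
(i) Let $z=G_\omega(x)$ and $n=|\omega|$. As $K$ is forward invariant, $f(z)\notin K$. Applying \eqref{eq:exp} to $f$ at $z$ and to $f^{np-1}$ at $f(z)$ gives $L(f(z))\le C/\|G_\omega'(x)\|$. On the other hand, $L(z)\le C\ln L(f(z))$ by Lemma~\ref{lem:cover}.

(ii) This follows from the chain rule and Lemma~\ref{lem:dist}.

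(iii) Take a small disc $\Delta\subset U^*$ centred at $w$ with $g(\Delta)\subset D$. The sets $G_\omega(\Delta)\subset U^*$ are pairwise disjoint. By Koebe's theorem they contain the stated discs, on which $L$ is comparable to $L(w_\omega)$. Integrating $L^{2A}$ over $U^*$ and using Lemma~\ref{lem:cover}, we get
\[
\sum_\omega b(\omega)^2\le C\sum_ir_i^2L_i^{2A}<\infty.
\]

(iv) By (iii), there is $n$ with $\sup_{|\tau|=n}b(\tau)<1$. Now apply (ii) repeatedly.

(v) By Lemma~\ref{lem:deg}, $U\cap g^{-1}(\bd D)$ contains a curve tending to $\infty$, which has infinite cylindrical length. It consists of successive lifts of the loop $\bd D$. By Koebe's theorem, their lengths are at most $Ca(s)$, for distinct letters $s$.
\end{proof}

\begin{prop}\label{prop:code}
For each $z\in\bd U$ and $n\ge1$ there are a word $\omega$ of length $n$ and an index $i$ such that $z\in\overline{G_\omega(E_i)}$.
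\end{prop}

\begin{proof}
The map $g^n$ is open, $g^n(z)\notin K$, and $\sigma$ has empty interior. So there are points $z_m\in U$ with $z_m\to z$ and $x_m=g^n(z_m)\in U^*$. Write $z_m=G_{\omega_m}(x_m)$.

The points $x_m$ are bounded, so they lie in finitely many sets $E_i$. By Lemma~\ref{lem:dist}, the points $w_{\omega_m}$ are also bounded. They belong to the closed discrete set $g^{-n}(w)$, so only finitely many words $\omega_m$ occur. The assertion follows by passing to a subsequence.
\end{proof}

\section{Escaping points in the boundary}\label{sec:esc}

We begin with the upper bound.

\begin{prop}\label{prop:upper}
For every $t>\theta$ there is $M$ such that $\dim_H(\bd U\cap I(f,2M))\le t$.
\end{prop}

\begin{proof}
Let $X_M=\{z\in\bd U:|g^k(z)|>M\text{ for all }k\ge0\}$. Every point of $\bd U\cap I(f,2M)$ is mapped into $X_M$ by an iterate of $g$, so it suffices to estimate $\dim_HX_M$.

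Choose $\eps>0$ with $(1-2\eps)t>\theta$. For $x\in U^*$ with $|x|>M$ and $s\in\N$, we apply Lemma~\ref{lem:words}(i), then \eqref{eq:exp} and Lemma~\ref{lem:dist}, to obtain
\begin{equation}\label{eq:step}
\|G_s'(x)\|\frac{L(G_s(x))^A}{L(x)^A}\le C\,\frac{\|G_s'(x)\|^{\eps}\,\|G_s'(x)\|^{1-2\eps}}{L(x)^A}\le\frac{C\,a(s)^{1-2\eps}}{(\ln M)^\eps}.
\end{equation}
The constants do not depend on $M$.

For $\omega=s_1\ldots s_n$, call the pair $(\omega,i)$ \emph{admissible} if there is $x\in E_i$ such that $x$ and all the points $G_{s_k\ldots s_n}(x)$, $1\le k\le n$, have modulus greater than $M$. By Proposition~\ref{prop:code} and continuity, the sets $\overline{G_\omega(E_i)}$ with $(\omega,i)$ admissible and $|\omega|=n$ cover $X_M$.

Multiply the inequalities \eqref{eq:step} along the orbit of such a point $x$. The factors involving $L$ telescope, and Lemma~\ref{lem:cover}(a) gives
\[
\diam G_\omega(E_i)\le Cr_iL_i^A\prod_{k=1}^n\frac{C\,a(s_k)^{1-2\eps}}{(\ln M)^\eps}.
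\]
Hence the sum of the $t$-th powers of the diameters in our cover is at most
\[
C\sum_ir_i^tL_i^{At}\,\bigg(\frac{C}{(\ln M)^{\eps t}}\sum_sa(s)^{(1-2\eps)t}\bigg)^n.
\]
Both series converge, the first because $t>\theta\ge1$. For large $M$ this bound tends to $0$ as $n\to\infty$.
\end{proof}

The next lemma provides the lower bounds, both here and in Section~\ref{sec:nonesc}.

\begin{lem}\label{lem:mass}
For every $\eps\in(0,1/2)$ there is $\eta>0$ with the following property. Let $t,\kappa>0$. For each $k\ge1$, let $\FF_k$ be a finite set of words of equal length such that
\[
\frac\kappa k\le a(\tau)\le\eta\quad\text{for }\tau\in\FF_k,\qquad\sum_{\tau\in\FF_k}a(\tau)^t\ge1.
\]
Then for every choice of $\tau_k\in\FF_k$, the points $w_{\tau_1\ldots\tau_k}$ converge to a point of $\bd U$. The set $Y$ of these limits is compact, and $\dim_HY\ge t/(1+\eps)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:words}(i), there is $\eta\le1/4$ such that $a(\tau)\le\eta$ implies $L(w_\tau)^A\le a(\tau)^{-\eps}$. Write $\omega_k=\tau_1\ldots\tau_k$ and $a(\omega_0)=1$. By Lemma~\ref{lem:words}(ii),
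\begin{equation}\label{eq:mult}
a(\omega_{k-1})a(\tau_k)^{1+\eps}\le a(\omega_k)\le\tfrac12a(\omega_{k-1}).
\end{equation}
Lemma~\ref{lem:dist} gives
\[
\dist(w_{\omega_{k+1}},w_{\omega_k})\le L(w_{\tau_{k+1}})^Aa(\omega_k)\le Ck\,a(\omega_k).
\]
So $w_{\omega_k}$ converges to a point $y\in\overline U$, with
\begin{equation}\label{eq:near}
\dist(y,w_{\omega_k})\le Ck\,a(\omega_k).
\end{equation}
The convergence is uniform in the sequence $(\tau_k)$, so $Y$ is compact. For each $n$, the point $g^n(y)$ is a limit of points of $U^*$ and thus lies outside $D$. Hence $y\notin U$, and $y\in\bd U$.

Give $\FF_k$ the probability weights proportional to $a(\tau)^t$, and let $\mu$ be the image on $Y$ of the product measure. By \eqref{eq:mult}, the cylinder defined by $\omega_k$ has mass at most $a(\omega_k)^{t/(1+\eps)}$.

For small $r>0$, stop each sequence at the first $k$ with $a(\omega_k)\le r$. Then \eqref{eq:mult} gives
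\[
k\le C\ln(1/r),\qquad a(\omega_k)\ge cr/\ln^2(1/r).
\]
Fix a disc of radius $r$. If the image of a stopped cylinder meets it, then by \eqref{eq:near} the point $w_{\omega_k}$ lies within $Cr\ln(1/r)$ of its centre. Comparing areas with the disjoint discs of Lemma~\ref{lem:words}(iii), we find that there are at most $C\ln^6(1/r)$ such cylinders. So the disc has $\mu$-measure at most $Cr^{t/(1+\eps)}\ln^6(1/r)$. The mass distribution principle completes the proof.
\end{proof}

\begin{prop}\label{prop:lower}
We have $\dim_H(\bd U\cap I(f))\ge\theta$.
\end{prop}

\begin{proof}
First we show that
\begin{equation}\label{eq:far}
\inf_{x\in U^*}|G_s(x)|\to\infty\quad\text{as } s\to\infty.
\end{equation}
If $|G_s(x)|\le M$, then $|x|\le\max_{|z|\le M}|g(z)|$. By Lemma~\ref{lem:dist}, the point $w_s$ then lies in a bounded set depending only on $M$. This is possible for only finitely many $s$.

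Let $0<t<\theta$, and let $\eps,\eta$ be as in Lemma~\ref{lem:mass}. Since $a(s)\to0$ and $\sum_sa(s)^t=\infty$, there are pairwise disjoint finite sets of letters $\mathcal E_1,\mathcal E_2,\dots$ on which $a\le\eta$ and such that $\sum_{s\in\mathcal E_j}a(s)^t\ge1$. List these sets in order, repeating each of them finitely many times, to form a sequence $(\FF_k)$. With enough repetitions we have $\min_{\FF_k}a\ge\kappa/k$, where $\kappa=\min_{\mathcal E_1}a$.

Lemma~\ref{lem:mass} gives a set $Y\subset\bd U$ with $\dim_HY\ge t/(1+\eps)$. For $y\in Y$, the point $g^k(y)$ lies in $\overline{G_s(U^*)}$ for some $s\in\FF_{k+1}$. By \eqref{eq:far}, $g^k(y)\to\infty$. As $f$ is entire, this implies $y\in I(f)$. Now let $\eps\to0$ and $t\to\theta$.
\end{proof}

\section{Non-escaping points in the boundary}\label{sec:nonesc}

\begin{prop}\label{prop:bowen}
We have $\dim_H(\bd U\cap\Jb(f))=\dim_H\bd U=\delta$, and $\bd U$ has zero area.
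\end{prop}

\begin{proof}
Suppose that $\sum_\omega a(\omega)^t<\infty$. Then $t>1$ by Lemma~\ref{lem:words}(v). By Proposition~\ref{prop:code}, the sets $\overline{G_\omega(E_i)}$ with $|\omega|=n$ cover $\bd U$. Lemmas~\ref{lem:dist} and~\ref{lem:cover} give
\[
\sum_{|\omega|=n}\sum_i(\diam G_\omega(E_i))^t\le C\sum_ir_i^tL_i^{At}\sum_{|\omega|=n}a(\omega)^t\xrightarrow[n\to\infty]{}0.
\]
So $\bd U$ has zero $t$-dimensional Hausdorff measure. This applies to every $t>\delta$, and also to $t=2$ by Lemma~\ref{lem:words}(iii).

Conversely, let $0<t<t'<\delta$, and let $\eps,\eta$ be as in Lemma~\ref{lem:mass}. Only finitely many words have $a(\tau)>\eta$. Suppose that for every $n$, the sum of $a(\tau)^t$ over the remaining words of length $n$ were at most $1$. Lemma~\ref{lem:words}(iv) would then give
\[
\sum_\omega a(\omega)^{t'}\le C+C\sum_n\lambda^{n(t'-t)}<\infty,
\]
contradicting $t'<\delta$.

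Hence there is a finite set $\FF$ of words of some common length $n$ such that $a\le\eta$ on $\FF$ and $\sum_{\tau\in\FF}a(\tau)^t\ge1$. Apply Lemma~\ref{lem:mass} with $\FF_k=\FF$. The resulting compact set $Y\subset\bd U$ satisfies $g^n(Y)\subset Y$, so $Y\subset\Jb(f)$, and $\dim_HY\ge t/(1+\eps)$. Let $\eps\to0$ and $t\to\delta$.
\end{proof}

\begin{rem*}
Since $f$ is hyperbolic, the sets $Y$ in this proof are expanding repellers. Thus $\delta$ is also the hyperbolic dimension of $\bd U$.
\end{rem*}

\begin{prop}\label{prop:two}
If $\theta<2$, then $\delta<2$.
\end{prop}

\begin{proof}
For $\tau=s_1\ldots s_n$, Lemma~\ref{lem:words}(i) and (ii) give
\[
b(\tau)\le C_\eps a(\tau)^{1-\eps},\qquad a(\tau)\le b(s_1)\cdots b(s_n).
\]
It follows that $\sum_{|\tau|=n}b(\tau)^t<\infty$ for every $n$ and every $t>\theta$.

By Lemma~\ref{lem:words}(iii), we can fix $n$ with $\sum_{|\tau|=n}b(\tau)^2<1$. By dominated convergence, there is $t\in(\theta,2)$ with $\sum_{|\tau|=n}b(\tau)^t<1$. Every word is a possibly empty word of length less than $n$, followed by blocks of length $n$. Hence Lemma~\ref{lem:words}(ii) yields
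\[
\sum_\omega a(\omega)^t\le\Big(1+\sum_{1\le|\omega|<n}a(\omega)^t\Big)\sum_{k\ge0}\Big(\sum_{|\tau|=n}b(\tau)^t\Big)^k<\infty.\qedhere
\]
\end{proof}

\section{Maps with a prescribed exponent}\label{sec:ex}

In this section the metric is Euclidean. For a transcendental entire map $h$ with $S(h)$ finite and a point $v\notin S(h)$, put
\[
\ZZ(h;t,B)=\sum_{h(z)=v}\big((1+|z|)|h'(z)|\big)^{-t}L(z)^{-B}.
\]
By Koebe's theorem, the convergence of this series does not depend on $v$. It is unchanged if we precompose $h$ with an affine map or postcompose it with a non-constant polynomial. For a polynomial $H$ we write
\[
Z_t(H,y)=\sum_{H(z)=y}|H'(z)|^{-t}.
\]

\begin{prop}\label{prop:h}
For every $d\in(1,2]$ there is a transcendental entire map $h$ of finite order with $S(h)\subset\{0,1\}$ such that
\[
\ZZ(h;t,B)=\infty\quad\text{for all } 0<t<d \text{ and } B\ge0.
\]
If $d<2$, then in addition $\ZZ(h;t,0)<\infty$ for all $t>d$.
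\end{prop}

We obtain $h$ as an infinite composition of polynomials. Suppose we are given polynomials $P_n$ ($n\ge1$) of degree at least $2$, together with finite sets $\Sigma_n$, compact connected sets $V_n\subset\C\setminus\Sigma_n$ and points $b_n\in V_n$ ($n\ge0$). Assume that $\Sigma_{n-1}$ contains the critical values of $P_n$, and that
\[
P_n(\Sigma_n)\subset\Sigma_{n-1},\qquad P_n^{-1}(V_{n-1})\subset V_n,\qquad P_n(b_n)=b_{n-1}.
\]
Put $H_0=\mathrm{id}$ and
\[
H_n=P_1\circ\dots\circ P_n,\qquad\Lambda_n=H_n'(b_n),\qquad\rho_n=\min\{1,\dist(V_n,\Sigma_n)\}.
\]

\begin{lem}\label{lem:limit}
Suppose that for some $C$ and all large $n$,
\begin{equation}\label{eq:growth}
\rho_n|\Lambda_n|\ge e^{n/C},\qquad\ln|H_n(z)|\le e^{Cn}\quad\text{for }|z-b_n|\le1.
\end{equation}
Then there is a transcendental entire map $h$ of finite order with $S(h)\subset\Sigma_0$ such that, for $v=b_0$ and all large $n$,
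\begin{equation}\label{eq:Zlow}
\ZZ(h;t,B)\ge C_n^{-t}\,(C_n+\ln|\Lambda_n|)^{-B}\,Z_t(H_n,b_0),
\end{equation}
where $C_n$ depends only on $V_n$ and $\Sigma_n$. If moreover $\inf_n\rho_n>0$ and $\sup_n|\Lambda_{n+1}/\Lambda_n|<\infty$, then $\ZZ(h;t,0)<\infty$ whenever $\sum_nZ_t(H_n,b_0)<\infty$.
\end{lem}

\begin{proof}
For $k>n$ let
\[
u_{n,k}(z)=P_{n+1}\circ\dots\circ P_k(b_k+z\Lambda_n/\Lambda_k).
\]
Then $u_{n,k}(0)=b_n$ and $u_{n,k}'(0)=1$, and the critical values of $u_{n,k}$ lie in $\Sigma_n$. Koebe's one-quarter theorem, applied to an inverse branch, shows that $u_{n,k}$ maps $\{|z|<\rho_n/4\}$ univalently into $\{|z-b_n|<\rho_n\}$. For $m<n<k$ we have
\[
u_{m,k}(z)=P_{m+1}\circ\dots\circ P_n\big(u_{n,k}(z\Lambda_m/\Lambda_n)\big).
\]
Since $\rho_n|\Lambda_n|\to\infty$, each family $(u_{m,k})_k$ is locally bounded on $\C$. Along a diagonal subsequence we obtain non-constant entire limits $u_n$, and $h=u_0$ satisfies
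\[
h(z)=H_n(u_n(z/\Lambda_n)).
\]
As $\deg H_n\to\infty$, the map $h$ is transcendental. By \eqref{eq:growth}, $\ln|h|\le e^{Cn}$ on $\{|z|<e^{n/C}/4\}$, so $h$ has finite order.

Let $\Delta$ be a disc disjoint from $\Sigma_n$, and suppose that $u_n(z)\in\Delta$. Then $u_n'(z)\ne0$ by Hurwitz's theorem. By Koebe's theorem, the inverse branches of $u_{n,k}$ on $\Delta$ that send $u_{n,k}(z)$ to $z$ form a normal family. A limit of these is an inverse branch of $u_n$ on $\Delta$ sending $u_n(z)$ to $z$. Hence $S(u_n)\subset\Sigma_n$.

Let $y\in H_n^{-1}(b_0)\subset V_n$. Continue the branch of $u_n^{-1}$ sending $b_n$ to $0$ along a chain of discs of radius $\rho_n/2$, centred in $V_n$, from $b_n$ to $y$. The length of the chain can be bounded in terms of $V_n$ and $\Sigma_n$. By Koebe's theorem we obtain a point $\xi\in u_n^{-1}(y)$ such that $|\xi|$ and $|u_n'(\xi)|$ are bounded in terms of these sets. If $|\Lambda_n|\ge1$, then $z=\Lambda_n\xi$ satisfies
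\[
h(z)=b_0,\qquad(1+|z|)|h'(z)|\le C_n|H_n'(y)|,\qquad L(z)\le C_n+\ln|\Lambda_n|.
\]
Different points $y$ give different points $z$, which proves \eqref{eq:Zlow}.

For the last assertion, let $\rho=\inf_n\rho_n$. To each $z\in h^{-1}(b_0)$ with $|z|>\rho/8$, assign the least $n$ such that $|z|\le\rho|\Lambda_n|/8$, and the point $y=u_n(z/\Lambda_n)\in H_n^{-1}(b_0)$. Then $|z|\ge c|\Lambda_n|$. Since $u_n$ is univalent on $\{|\xi|<\rho/4\}$, the assignment $z\mapsto(n,y)$ is injective, and Koebe's theorem gives $|zh'(z)|\ge c|H_n'(y)|$. Summing over $z$ completes the proof.
\end{proof}

We now describe the building blocks. Fix $t_0\in[1,2)$. By Shishikura's theorem \cite{Sh}, some parameter in the boundary of the Mandelbrot set has a hyperbolic set of dimension greater than $t_0$. This property is open, and parameters with a periodic critical point accumulate everywhere on that boundary. So there is a polynomial
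\[
P(z)=z^2+q,\qquad0<|q|\le2,\qquad\dim_HJ(P)>t_0,
\]
for which $0$ is periodic. Its superattracting cycle $\Sigma$ contains $0$ and $q$, and consists of algebraic numbers.

Let $V$ be a large closed disc with small open discs around the points of $\Sigma$ removed, with radii chosen so that $P^{-1}(V)\subset V$. We can make $V$ contain any prescribed compact subset of $\C\setminus\Sigma$. Expansion on $J(P)$, Bowen's formula (see \cite{PU}) and Koebe's theorem show that
\begin{equation}\label{eq:P}
Z_{t_0}(P^N,y)\quad\text{and}\quad\min_{P^N(z)=y}|(P^N)'(z)|\quad\text{grow exponentially in } N,
\end{equation}
uniformly for $y\in V$.

By Belyi's theorem, in the form stated in \cite[Theorem~2.3]{DKM}, there is a non-constant polynomial $\beta_0$ whose critical values lie in $\{0,1\}$ and such that $\beta_0(\Sigma)\subset\{0,1\}$. Put $\beta=4\beta_0(1-\beta_0)$. Then $\beta(\Sigma)=\{0\}$, and the critical values of $\beta$ lie in $\{0,1\}$. Since $1-\beta=(1-2\beta_0)^2$,
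\begin{equation}\label{eq:beta}
|\beta'(z)|\ge c\,|\beta(z)-1|^{1/2}\qquad\text{if }\tfrac12\le|\beta(z)|\le2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:h} for $d<2$]
Take the blocks above with $t_0=d$ and $V\supset\{\frac12\le|\beta|\le2\}$. Let
\[
P_+=P^N,\qquad P_-=q\,(\beta(\cdot))^m,
\]
where $P^N$ is the $N$-th iterate and $(\beta(\cdot))^m$ is the $m$-th power. Both polynomials map $\Sigma$ into itself and have their critical values in $\Sigma$.

For $y\in V$, the number $y/q$ stays away from $0$, $1$ and $\infty$. So for large $m$, its $m$-th roots $\xi_1,\dots,\xi_m$ lie in $\{\frac12\le|\xi|\le2\}$, and they can be numbered so that $|\xi_j-1|\ge cj/m$. Hence $P_-^{-1}(V)\subset V$. If $\beta(z)=\xi_j$, then \eqref{eq:beta} gives
\[
|P_-'(z)|=m\,|y/\xi_j|\,|\beta'(z)|\ge c\sqrt{mj}.
\]
As $d<2$, it follows that
\[
Z_d(P_-,y)\le Cm^{-d/2}\sum_{j=1}^mj^{-d/2}\le Cm^{1-d}.
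\]
Using $d>1$ and \eqref{eq:P}, we can fix $m$ and $N$ such that $|P_\pm'|\ge2$ on $P_\pm^{-1}(V)$ and
\[
C^{-1}\le Z_d(P_-,y)\le1\le Z_d(P_+,y)\le C\qquad\text{for } y\in V.
\]

Let $\Sigma_n=\Sigma$ and $V_n=V$, and choose $b_0\in V$. Define inductively $P_{n+1}=P_+$ if $Z_d(H_n,b_0)\le1$, and $P_{n+1}=P_-$ otherwise. The identity
\begin{equation}\label{eq:chain}
Z_t(H\circ Q,b_0)=\sum_{H(y)=b_0}|H'(y)|^{-t}Z_t(Q,y)
\end{equation}
shows that $C^{-1}\le Z_d(H_n,b_0)\le C$ for all $n$. Since $|H_n'|\ge2^n$ on $H_n^{-1}(b_0)$, the numbers $Z_t(H_n,b_0)$ grow exponentially for $t<d$ and decay exponentially for $t>d$.

Take any backward orbit $(b_n)$. Then $2\le|\Lambda_{n+1}/\Lambda_n|\le C$. Moreover, $2+|P_\pm(z)|\le(2+|z|)^C$, so \eqref{eq:growth} holds. Lemma~\ref{lem:limit} gives a map $h$ with the required convergence and divergence properties and with $S(h)\subset\Sigma$. Replacing $h$ by $\beta\circ h$ puts the singular values in $\{0,1\}$.
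\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:h} for $d=2$]
For $j\ge1$, take blocks $P_{(j)}(z)=z^2+q_j$, $\Sigma_{(j)}$, $V_{(j)}$, $\beta_{(j)}$ corresponding to the exponent $t_j=2-1/j$. The polynomial $Q_j=q_j\beta_{(j+1)}$ maps $\Sigma_{(j+1)}$ to $0$, and its critical values lie in $\Sigma_{(j)}$. In particular, $Q_j^{-1}(V_{(j)})$ is a compact set disjoint from $\Sigma_{(j+1)}$. We choose $V_{(j+1)}$ to contain it. Let $(P_n)$ be the sequence
\[
\underbrace{P_{(1)},\dots,P_{(1)}}_{N_1},\ Q_1,\ \underbrace{P_{(2)},\dots,P_{(2)}}_{N_2},\ Q_2,\ \dots,
\]
with lengths $N_j$ to be chosen. Say that $n$ belongs to \emph{stage $j$} if $P_n$ is $Q_{j-1}$ or lies in the $j$-th block, and put $0$ in stage $1$. For $n$ in stage $j$, let $(\Sigma_n,V_n)=(\Sigma_{(j)},V_{(j)})$.

Choose $b_0\in V_{(1)}$. Under $Q_j$ take any preimage. Under $z^2+q$ take the preimage that is farther from $q$. In the latter case,
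\[
|b_n-q|\ge|b_n|=|b_{n-1}-q|^{1/2},\qquad|P_n'(b_n)|=2|b_{n-1}-q|^{1/2}.
\]
So the product of the derivatives over $k$ consecutive steps of the $j$-th block is at least $2^k\min\{1,\dist(V_{(j)},q_j)\}$. Also $2+|P_{(j)}(z)|\le(2+|z|)^2$. It follows that there are constants $M_j$, independent of all the lengths, such that for $n\ge1$ in stage $j$,
\[
\rho_n|\Lambda_n|\ge2^n/M_j,\qquad\ln|\Lambda_n|\le M_jn,\qquad\ln|H_n(z)|\le M_j2^n\quad\text{for }|z-b_n|\le1.
\]
We require $N_j\ge M_{j+1}$. Then $M_j\le n$ in every stage $j\ge2$, so \eqref{eq:growth} holds.

Suppose that $N_1,\dots,N_{j-1}$ are fixed, and let $n$ be the last index of stage $j$. By \eqref{eq:P} and \eqref{eq:chain}, $Z_t(H_n,b_0)$ grows exponentially in $N_j$, uniformly for $0\le t\le t_j$. Meanwhile $\ln|\Lambda_n|$ grows at most linearly, and $C_n$ is fixed. So we can choose $N_j$ such that the right-hand side of \eqref{eq:Zlow} exceeds $j$ for all $t\le t_j$ and $B\le j$.

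The map $h$ given by Lemma~\ref{lem:limit} then satisfies $\ZZ(h;t,B)=\infty$ for all $t<2$ and $B\ge0$. Finally, replace $h$ by $\beta_{(1)}\circ h$.
\end{proof}

It remains to produce the attracting cycle. We do so by rescaling $h$ until it is close to an exponential map.

\begin{lem}\label{lem:cycle}
Let $h$ be a transcendental entire map with $S(h)$ bounded, and let $p>1$. There are affine maps $T_1,T_2$ such that $f=T_1\circ h\circ T_2$ has an attracting cycle of period $p$, with $S(f)$ contained in one component of its immediate basin.
\end{lem}

\begin{proof}
There is $\mu\ne0$ such that $E(z)=\mu e^z$ has an attracting cycle of period $p$ (see \cite{BR}). The singular value $0$ lies in a component of the immediate basin. In that component take a hyperbolic disc $\Delta\ni0$ centred at the periodic point. Then
\begin{equation}\label{eq:trap}
E^p(\overline\Delta)\subset\Delta,\qquad E^j(\overline\Delta)\cap\overline\Delta=\emptyset\quad\text{for }0<j<p.
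\end{equation}

Let $\psi$ be a univalent map on a right half-plane with $h\circ\psi=\exp$. For large real $x$ put
\[
\psi_x(\zeta)=\frac{\psi(x+\zeta)-\psi(x)}{\psi'(x)},\qquad f_x(z)=\mu e^{-x}h\big(\psi(x)+\psi'(x)z\big).
\]
Then $f_x\circ\psi_x=E$. The maps $\psi_x$ are normalised and univalent on discs exhausting $\C$, so they tend locally uniformly to the identity as $x\to\infty$. Hence $f_x\to E$ locally uniformly.

For large $x$, the relations \eqref{eq:trap} therefore hold for $f_x$, and $S(f_x)=\mu e^{-x}S(h)\subset\Delta$. So $\Delta$ lies in the immediate basin of an attracting point of $f_x$ of exact period $p$, and we can take $f=f_x$.
\end{proof}

\section{Conclusion}\label{sec:concl}

\begin{proof}[Proof of Theorem~A]
For $W=U$, the statements about escaping points follow from Propositions~\ref{prop:upper} and~\ref{prop:lower} and Lemma~\ref{lem:words}(v). Propositions~\ref{prop:bowen} and~\ref{prop:two}, together with $\theta\le\delta$, give all the remaining statements except $\delta>1$.

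That inequality follows from \cite[Theorem~A]{BKMPZ}. This theorem states that $\bd U$ has hyperbolic dimension greater than $1$ if $S(f)$ is bounded, $f^p$ has infinite degree on the attracting component $U$, and the singular values of $f^p|_U$ are compactly contained in $U$. In our case they lie in the compact set $\PP\cap U$.

Now let $W$ be any component of the basin, with $f^k(W)\subset U$. Some branch of $f^{-k}$ on $\Omega_0$ maps $U^*$ into $W$, and by Lemma~\ref{lem:dist} it is bounded on bounded sets. Since $\bd U\subset\overline{U^*}$, this gives $f^k(\bd W)=\bd U$. The map $f^k$ is locally biholomorphic at points of $J(f)$, and the sets $I(f)$, $I(f,M)$ and $\Jb(f)$ are completely invariant. So all the statements pass from $U$ to $W$.
\end{proof}

\begin{proof}[Proof of Corollary~A$'$]
Let $t>\Theta(f)$, and put $u(x)=\sum_{f(z)=x}\|f'(z)\|^{-t}$ for $x\notin K$. By Koebe's theorem, $u$ is bounded on bounded subsets of $\C\setminus K$.

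For $\Re\zeta\ge\ln R$ we have $u(e^\zeta)=\sum_\Psi|\Psi'(\zeta)|^t$, where $\exp\circ\Psi$ runs over the branches of $f^{-1}\circ\exp$ on $\HH$. By \eqref{eq:koebe}, each finite partial sum is a bounded subharmonic function on this closed half-plane. By the Phragm\'en--Lindel\"of principle, it is at most $\sup_{|x|=R}u(x)$. Thus $u\le C$ on the backward invariant set $\C\setminus K$. The chain rule gives $\sum_sa(s)^t\le C^p$, so $\theta\le\Theta(f)$.

By the Denjoy--Carleman--Ahlfors theorem, $f$ has finitely many tracts. If \eqref{eq:R} holds, then the contribution of each tract to the series defining $\Theta(f)$ is at most $C\sum_{k\in\Z}|\log v+2\pi ik|^{-t}$, which is finite for $t>1$. Hence $\theta=1$, and Theorem~A gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~B]
For $d=1$, take an exponential map with an attracting cycle of period $p$. For $d>1$, apply Lemma~\ref{lem:cycle} to the map $h$ of Proposition~\ref{prop:h}. The resulting map $f$ is hyperbolic and of finite order, and it has at most two singular values, contained in one component $U=U_0$.

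By the remark after Lemma~\ref{lem:deg}, the cycle is mixed, $f^{-1}(U)=U_{p-1}$, and $f^{p-1}:U\to U_{p-1}$ has a holomorphic inverse $\Phi$. In the normalisation of Section~\ref{sec:comb},
\[
\sum_sa(s)^t=\sum_{f(y)=w}\|f'(y)\|^{-t}\,\|\Phi'(y)\|^t.
\]
By Lemma~\ref{lem:dist} and \eqref{eq:exp}, we have $cL(y)^{-A}\le\|\Phi'(y)\|\le C$ on $U_{p-1}^*$. By continuity this holds on $U_{p-1}\setminus K$, which contains $f^{-1}(w)$. Therefore
\[
c\,\ZZ(f;t,At)\le\sum_sa(s)^t\le C\,\ZZ(f;t,0).
\]
The series for $f$ and for $h$ converge for the same parameters. Proposition~\ref{prop:h} and the bound $\theta\le2$ now give $\theta=d$, and Theorem~A completes the proof.
\end{proof}

\end{document}
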